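# A Short Proof by Hand that XCB is a Single Axiom for the Classical Equivalential Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract**. Wos, Ulrich, and Fitelson showed, with a machine-found derivation, that every equivalential tautology follows from XCB = *EpEEEpqErqr* by substitution and detachment. This note proves their theorem in five short lemmas and four identities. The proof uses no computation and does not assume the completeness of any other axiom system.

## 1. The Problem and its Background

The classical equivalential calculus consists of the tautologies whose only connective is the biconditional $E$. A formula is a single axiom for it if exactly these tautologies follow from that formula by substitution and detachment (from $E\alpha\beta$ and $\alpha$, infer $\beta$). Łukasiewicz [Lukasiewicz1939] gave three single axioms of eleven symbols and proved that length minimal. Ten more of that length are due to Meredith [Meredith1963], Kalman [Kalman1978], and Winker [Wos1983]. The exclusions made in [Peterson1977] and [Wos1983] left one candidate undecided:

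$$\text{XCB} = \mathit{EpEEEpqErqr}.$$

Hodgson [Hodgson1996] asked whether XCB at least suffices when reverse detachment (from $E\alpha\beta$ and $\beta$, infer $\alpha$) is also allowed.

Wos, Ulrich, and Fitelson [Wos2002a] settled both Peterson's question and Hodgson's by proving the following.

**Theorem.** *The formulas derivable from XCB by substitution and detachment are exactly the equivalential tautologies.*

Their proof was found with the program OTTER and reduced from 71 condensed detachments to 25 [Wos2002b].¹ It derives symmetry and transitivity and then appeals to the known completeness of that pair. Its lines run to 47 symbols, and its hardest step matches substitution instances of 2,939 and 2,919 symbols. Every earlier proof known to me is a machine derivation of this kind.

The proof in the next section works with derived rules, in which a letter may stand for *any* theorem. Nothing about such a theorem matters except that it is one, so long formulas never have to be written out and no unifier has to be computed. Reverse detachment is obtained almost at once. It yields a cancellation lemma, and two uses of that lemma do the hard work. The argument then continues to completeness itself. I make no claim that unwinding it gives a shorter condensed-detachment derivation.

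The proof owes a good deal to [Wos2002a], although it assumes no result from there. Lines 3, 10, 13, and 17 of that derivation are special cases of Lemmas 1, 2(a), 2(c), and 4 below. I arrived at Lemmas 3 and 4 by analysing the very large step that produces line 17, and the proof of symmetry generalizes the two steps that follow it. A footnote in that paper also derives reverse detachment, by way of *Epp*. The closing passage to a group is standard, and the parity criterion used there is Leśniewski's [Lesniewski1929].

---
¹ I recall that Wos later reported a derivation of 22 steps, but I am unable to supply a reference.

## 2. The Proof

We write $xy$ for $Exy$, with parentheses for grouping, and call a formula a *theorem* if it is derivable from XCB. **The letters $s$, $t$, $t'$ always denote theorems.** Other letters denote arbitrary formulas. We write

$$x \to y \quad\text{to mean that } xy \text{ is a theorem.}$$

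Detachment says that if $x$ is a theorem and $x \to y$, then $y$ is a theorem. The relation $\to$ is not yet known to be reflexive, symmetric, or transitive.

The axiom says that

$$x \to ((xy)(zy))z. \tag{1}$$

Taking $x$ to be a theorem $t$ and detaching, we get

$$(ty)(zy) \to z. \tag{2}$$

This suggests a plan. If $z \to y$, then (2) is the converse $y \to z$ with two superfluous theorems attached, $t$ on the left of $y$ and $zy$ on the right. We shall show that both can be deleted.

We need one more consequence of the axiom: *for all $x, y, u$ there is a theorem $t$ such that*

$$x \to t\big(((xy)u)(yu)\big). \tag{3}$$

To see this, put $v = ((xy)u)(yu)$. With $xy, u, y$ in place of $x, y, z$, statement (1) reads $xy \to vy$. So $t = (xy)(vy)$ is a theorem. With $v$ in place of $z$, statement (1) reads $x \to tv$, which is (3).

**Lemma 1** (left deletion). *We have $(sy)u \to yu$. Hence, if $sy \to u$, then $y \to u$.*

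*Proof.* Take $x = s$ in (3), and detach first $s$ and then $t$. ∎

**Lemma 2.** *For all theorems $s, t$ and every formula $z$:*

(a) $zs \to z$;

(b) $st$ *is a theorem*;

(c) $z \to sz$.

*Proof.* (a) Put $b = ((ss)(ss))s$. By (1), $sb$ is a theorem, and therefore so is $b$. By (2), $(sb)(sb) \to s$. Deleting on the left first $sb$ and then $s$ gives $b \to s$, so $bs$ is a theorem. Since $b$ is a theorem, (2) gives $(bs)(zs) \to z$. Deleting $bs$ leaves $zs \to z$.

(b) By (a), $ts \to t$. Deleting $t$ on the left gives $s \to t$.

(c) By Lemma 1, $(ss)z \to sz$. By (b), $ss$ is a theorem, and so may be deleted. ∎

Part (a) gives reverse detachment: if $z \to s$, then $z$ is a theorem. Thus Hodgson's extra rule adds nothing to XCB, and his question coincides with Peterson's. We now use that rule to recognize theorems.

**Lemma 3** (cancellation). *If $wz \to u$ and $z \to u$, then $w$ is a theorem.*

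*Proof.* By (3), $w \to t\big(((wz)u)(zu)\big)$ for some theorem $t$. By hypothesis $(wz)u$ and $zu$ are theorems, so the whole right side is a theorem by two uses of Lemma 2(b). Apply reverse detachment. ∎

**Lemma 4** (right deletion). *We have $(zs)y \to zy$. Hence, if $zs \to y$, then $z \to y$.*

*Proof.* Put $w = ((zs)y)(zy)$. We must show that $w$ is a theorem, and by Lemma 3 it is enough to find $u$ with $z \to u$ and $wz \to u$.

With $zs$ in place of $x$, statement (1) reads $zs \to wz$. So $t' = (zs)(wz)$ is a theorem. With $z, s, wz$ in place of $x, y, u$, statement (3) therefore provides a theorem $t$ such that

$$z \to t(t'(s(wz))).$$

Let $u$ be the formula on the right. Lemma 2(c) gives $t'(s(wz)) \to u$. Deleting $t'$ and then $s$ on the left gives $wz \to u$. ∎

**Lemma 5.** *The relation $\to$ is an equivalence relation, and $x \to z$ implies $xy \to zy$.*

*Proof.* For symmetry, suppose $z \to y$, and let $t$ be any theorem. By (2), $(ty)(zy) \to z$. Deleting the theorem $zy$ on the right and then $t$ on the left gives $y \to z$.

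Next suppose $x \to z$, and put $w = (xy)(zy)$. By (1), $x \to wz$. Symmetry gives $wz \to x$ and $z \to x$, so $w$ is a theorem by Lemma 3. That is, $xy \to zy$.

For transitivity, suppose $x \to z$ and $z \to y$. Then $xy \to zy$ and $zy$ is a theorem, so $xy$ is a theorem by reverse detachment.

Reflexivity follows from $z \to sz$ by symmetry and transitivity. ∎

*Proof of the Theorem.* We now write $\equiv$ for $\to$. By Lemma 2(b) and detachment, the theorems form a single equivalence class $T$. By reflexivity, $xx \in T$ for all $x$. By Lemma 2(a) and (c), $xs \equiv x \equiv sx$. By Lemma 5, a left factor may be replaced by an equivalent one. These facts give

$$
\begin{aligned}
(4)\quad & (xz)z \equiv ((xz)(zz))z \equiv x && \text{by } zz \in T \text{ and (1)};\\
(5)\quad & xz \equiv (((xy)(zy))z)z \equiv (xy)(zy) && \text{by (1) and (4)};\\
(6)\quad & xz \equiv (xx)(zx) \equiv zx && \text{by (5) and } xx \in T.
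\end{aligned}
$$

By (6), right factors may be replaced by equivalent ones too, so $\equiv$ is a congruence. Finally,

$$(7)\quad (xy)z \equiv ((xy)y)(zy) \equiv x(zy) \equiv x(yz) \qquad \text{by (5), (4), and (6)}.$$

The equivalence classes therefore form an abelian group with identity $T$, in which every element is its own inverse. Consequently, every formula in which each variable occurs an even number of times lies in $T$.

These formulas are exactly the tautologies. Indeed, the truth table of $E$ is the two-element group with *true* as its identity. A formula in which all variables occur an even number of times is thus always true. If some variable occurs an odd number of times, the formula is falsified by making that variable false and the others true.

So every tautology is a theorem. Conversely, XCB contains each of its variables twice and is therefore a tautology, and both rules preserve tautologies. Hence XCB is a single axiom for the classical equivalential calculus. ∎

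**References**

[Hodgson1996] HODGSON, K., 'Shortest single axioms for the equivalential calculus with CD and RCD', *Journal of Automated Reasoning* 20, 283-316.

[Kalman1978] KALMAN, J. A., 'A shortest single axiom for the classical equivalential calculus', *Notre Dame Journal of Formal Logic* 19 (1978), 141-144.

[Lesniewski1929] LEŚNIEWSKI, S., 'Grundzüge eines neuen Systems der Grundlagen der Mathematik', *Fundamenta Mathematicae* 14 (1929), 1-81.

[Lukasiewicz1939] ŁUKASIEWICZ, J., 'Der Äquivalenzenkalkül', *Collectanea Logica* 1 (1939), 145-169.

[Meredith1963] MEREDITH, C. A., and A. N. PRIOR, 'Notes on the axiomatics of the propositional calculus', *Notre Dame Journal of Formal Logic* 4 (1963), 171-187.

[Peterson1977] PETERSON, J. G., *The Possible Shortest Single Axioms for EC-tautologies*, Report 105, Department of Mathematics, University of Auckland, 1977.

[Wos1983] WOS, L., S. WINKER, R. VEROFF, B. SMITH, and L. HENSCHEN, 'Questions concerning possible shortest single axioms for the equivalential calculus: An application of automated theorem proving to infinite domains', *Notre Dame Journal of Formal Logic* 24 (1983), 205-223.

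[Wos2002a] WOS, L., D. ULRICH, and B. FITELSON, 'XCB, the last of the shortest single axioms for the classical equivalential calculus', arXiv:cs/0211015, 2002.

[Wos2002b] WOS, L., D. ULRICH, and B. FITELSON, 'Vanquishing the XCB question: The methodological discovery of the last shortest single axiom for the equivalential calculus', arXiv:cs/0211014, 2002.
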